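\documentclass[twocolumn,letter]{jpsj3}
\usepackage{amsmath,amssymb}

\def\l{\langle}
\def\r{\rangle}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\opA{\mathsf{A}}
\def\opN{\mathsf{N}}
\def\erfc{\mathop{\rm erfc}\nolimits}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\prf}[1]{\smallskip\noindent\textit{#1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Rigorous Study of Relaxor Systems: \\
A Jump of the Four-Fold Order at Zero Randomness in the Minimum Model of Pb(In$_{1/2}$Nb$_{1/2}$)O$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{%
We study the minimum model of Pb(In$_{1/2}$Nb$_{1/2}$)O$_3$ of Tomita, Kato, and Hirota in the thermodynamic limit, with its original parameters and the untruncated dipole-dipole interaction. We prove that the ordered crystal has four-fold antiferroelectric order at low temperatures, with an order parameter close to one. We also prove that arbitrarily weak B-site randomness reduces this order parameter to at most one half, up to an error that vanishes with temperature. The phase of the ordered crystal therefore does not extend continuously to finite randomness, although simulations suggest that it does. Pairs of sites without anisotropy act as a random field on the relative sign of the two sublattices, and an Imry--Ma argument applies to this sign even at the marginal decay $1/r^3$.}

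\kword{relaxors, antiferroelectric order, dipole-dipole interaction, random anisotropy, Imry--Ma argument, Peierls argument, Pb(In$_{1/2}$Nb$_{1/2}$)O$_3$}

\begin{document}
\maketitle

The dielectric response of lead-based relaxors is shaped by chemical disorder frozen on the scale of a few unit cells. A basic question is which ordered phases survive such disorder. It is hard to settle numerically, because weak randomness may act only on lengths far beyond those of a simulation.

Pb(In$_{1/2}$Nb$_{1/2}$)O$_3$ (PIN) is a natural test case. It is antiferroelectric (AFE) when In and Nb alternate on the B-site, and a relaxor when they are disordered.~\cite{OT} Tomita, Kato, and Hirota~\cite{TKH} described it by planar dipoles on a buckled square lattice, with a local anisotropy whose randomness is set by a probability $p$. They simulated up to $32\times32$ sites. In their phase diagram the four-fold AFE phase of the ordered crystal, $p=0$, continues to finite $p$ with a gradually falling transition temperature. As far as we know, later work on this and related models~\cite{OT,TK} has also been numerical.

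Several rigorous methods bear on this phase diagram, but none applies directly. Long-range order of continuous lattice dipoles has been proved by reflection positivity,~\cite{FS,Giuliani} which we do not have for the buckled lattice. Aizenman and Wehr~\cite{AW} established the Imry--Ma~\cite{IM} instability in two dimensions for quantities that couple directly to the disorder. Ayuso Ventura \textit{et al.}~\cite{ACHP} adapted their argument to the hard-core model, replacing the spin flip by a lattice reflection. These proofs need the energy across the boundary of an $n\times n$ box to be $O(n)$, whereas a $1/r^3$ interaction gives $n\ln n$. The difference matters: Ding, Huang, and Maia~\cite{DHM} showed that the two-dimensional $1/r^3$ Ising ferromagnet stays ordered in a weak random field. Moreover, random anisotropy preserves the spin-flip symmetry and does not couple directly to the AFE order. Defects of this kind can generate random fields for a composite order parameter, as Fern\'andez~\cite{Fernandez} and Kunwar \textit{et al.}~\cite{Kunwar} found for frustrated Ising models. For continuous dipoles, it has to be proved that such a field is nonzero.

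In this paper, we determine how the AFE order of the model behaves at $p=0$ and as $p\to0$. We first prove long-range order at $p=0$, which the simulation indicated. We then prove that the order parameter jumps down as soon as $p>0$, which corrects the simulated phase diagram. Two points make this possible. The AFE patterns are translates of one another, and translating a box changes the dipolar energy by only $O(n)$. The random field can be detected through the conical singularity of the dipolar kernel at zero wave vector.

We take coordinates along the two easy axes $e_1,e_2$, and use the spacing of one sublattice as the unit of length. The sublattices are then $P=\ZZ^2$ and $Q=\ZZ^2+(\frac12,\frac12)$, with $Q$ at height $1/\sqrt2$. After multiplication by $2^{3/2}$, the Hamiltonian of ref.~\citen{TKH} with $|D|=1$ is, up to a constant,
\begin{gather}
H=\frac12\sum_{x,y}S_x\cdot J(x-y)S_y+\frac\Delta2\sum_x\xi_x\phi_x^2,\\
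J_{ab}(r)=\frac{\delta_{ab}}{\rho^3}-\frac{3r_ar_b}{\rho^5},\qquad \Delta=4\sqrt2 .\nonumber
\end{gather}
Here $S_x$ is a planar unit vector and $J(0)=0$. We have $\rho^2=|r|^2$ for $r\in P$ and $\rho^2=|r|^2+\frac12$ for $r\in Q$. The easy and hard directions $(t_x,n_x)$ are $(e_1,e_2)$ on $P$ and $(e_2,e_1)$ on $Q$, and we write $\ell_x=S_x\cdot t_x$ and $\phi_x=S_x\cdot n_x$. The $\xi_x$ are independent and equal $1,0,-1$ with probabilities $(1-p)^2$, $2p(1-p)$, $p^2$. Their average is denoted by $\EE$, and $\beta=1/T$.

The four AFE patterns carry a label $\omega=(\sigma,\tau)\in\{\pm1\}^2$:
\begin{equation}
S^\omega_x=s_xt_x,\qquad
s_x=\begin{cases}\sigma(-1)^{x_2},&x\in P,\\ \tau(-1)^{x_1-1/2},&x\in Q.\end{cases}
\end{equation}
They have period four along the axes of the original lattice. Translation by $e_1$ reverses $\tau$, and translation by $e_2$ reverses $\sigma$. On a torus of even side $L$, with $N=2L^2$ sites and periodized $J$, we add the term $-bNm$, where $m=N^{-1}\sum_xS_x\cdot S_x^{++}$. The quenched pressure $\Psi(b)=\lim N^{-1}\EE\ln Z$ exists because $J$ is summable. The spontaneous order parameter is
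\begin{equation}
M(p,T)=T\,\Psi'(0+).
\end{equation}
It bounds what a simulation measures. By the exponential Chebyshev inequality and the self-averaging of $\ln Z$, the probability at $b=0$ that the overlap with some $S^\omega$ exceeds $M+\varepsilon$ tends to zero as $L\to\infty$.

\stmt{Theorem 1}
\textit{(a) At $p=0$, the four $S^\omega$ are the only ground states on each such torus, and $M(0,T)\to1$ as $T\to0$.}

\textit{(b) For every $\delta>0$ there is $T_0>0$ with the following property. For each $0<T<T_0$ there is $p_0>0$ such that}
\[
M(p,T)\le\tfrac12+\delta\qquad(0<p<p_0).
\]

Part (b) rests on an identity valid throughout the phase diagram. For a finite set $I$ of sites, let
\begin{gather*}
u_I=\exp\Big(\frac{\beta\Delta}2\sum_{x\in I}\phi_x^2\Big),\\
\Phi(I)=\EE\big[\ln\l u_I\r\,\big|\,\xi=1\text{ on }I\big],
\end{gather*}
where $\l\cdot\r$ is the thermal average on the torus. Thus $-T\Phi(I)$ is the mean free-energy change on turning off the anisotropy in $I$.

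\stmt{Theorem 2}
\textit{For all $0<p<1$, $T>0$, and finite $I$, we have $\Phi(I)-\Phi(I+e_1)\to0$ as $(L,b)\to(\infty,0)$.}
\medskip

We shall show that the phases of the ordered crystal violate this identity. Below, $c$ and $C$ denote positive constants, and $O(T^\infty)$ means $O(T^k)$ for every $k$.

We begin with the ordered crystal and a Luttinger--Tisza~\cite{LT} bound that tolerates defects. Let $\lambda=-\sum_{r\in P}J_{11}(r)(-1)^{r_2}$, and let $\opA$ be the operator $J$ plus the on-site matrix $\lambda+\Delta n_xn_x^{\rm T}$. At $p=0$ we have $H=\frac12\l S,\opA S\r+$const. The reflection symmetries of $J$ give $\opA S^\omega=0$. Deviations from these patterns are measured by
\[
(\nabla S)_x=(\phi_x,\ \ell_x-\ell_{x+t_x},\ \ell_x+\ell_{x+n_x}).
\]
We call $I$ \textit{admissible} if it has at most one site on each sublattice.

\stmt{Lemma 1}
\textit{For admissible $I$ and finitely supported $\psi$,}
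\begin{equation}
\l\psi,\opA\psi\r-\Delta\sum_{x\in I}(\psi_x\cdot n_x)^2\ge c\|\nabla\psi\|^2 .\label{gap}
\end{equation}
\textit{For $I=\emptyset$ this also holds on the torus. Moreover, $\opA=\nabla^{\rm T}\opN\nabla$, where the symmetric kernel $\opN$ is $\ZZ^2$-periodic and}
\begin{equation}
\begin{split}
|\opN(x,y)|&\le C(1+|x-y|)^{-3},\\
|\opN(x+e_a,y)-\opN(x,y)|&\le C(1+|x-y|)^{-4}.
\end{split}\label{decay}
\end{equation}

\prf{Proof}
We use the Ewald splitting $1=\erfc\rho+{\rm erf}\,\rho$ in the Coulomb potential. The short-range part of $J$ is ${\cal B}\delta_{ab}-{\cal C}r_ar_b$, where
\begin{align*}
{\cal B}&=\rho^{-3}\big[\erfc\rho+2\pi^{-1/2}\rho e^{-\rho^2}\big],\\
{\cal C}&=\rho^{-5}\big[3\erfc\rho+2\pi^{-1/2}\rho(3+2\rho^2)e^{-\rho^2}\big].
\end{align*}
The values needed are as follows.
\begin{center}\small
\begin{tabular}{cll|cll}
\hline
$\rho^2$&${\cal B}$&${\cal C}$&$\rho^2$&$10^4{\cal B}$&$10^4{\cal C}$\\ \hline
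1&0.5724&2.5474&7&1.57&3.61\\
2&0.09244&0.29137&8&0.50&1.13\\
3&0.02148&0.05893&9&0.16&0.36\\
4&0.005751&0.01465&10&0.05&0.12\\
5&0.001661&0.004038&&&\\ \hline
\end{tabular}
\end{center}
The remaining shells, $\rho^2\ge13$, change each coefficient below by less than $10^{-3}$.

Up to a multiple of the identity, the symbol of the long-range part is a sum ${\cal L}(k)$ over $q=k+2\pi(m_1,m_2)$ of positive semidefinite $4\times4$ matrices. Their entries are
\begin{equation}
\pm2q_aq_b\int_{-\infty}^{\infty}\frac{e^{-(q^2+\zeta^2)/4}}{q^2+\zeta^2}\cos(\zeta z)\,d\zeta .\label{recip}
\end{equation}
Within a sublattice, $z=0$ and the sign is $+$. Between sublattices, $z=1/\sqrt2$ and the sign is $(-1)^{m_1+m_2}$.

Let $F_{ab}$ and $F'_{ab}$ be the Fourier sums of the short-range part over $P$ and $Q$, for $k\in[-\pi,\pi]^2$. Put $d_1=F_{11}(k)-F_{11}(0,\pi)$ and $d_2(k_1,k_2)=d_1(k_2,k_1)$. Let $(u,v)$ be the easy and hard amplitudes on $P$, and $(u',v')$ those on $Q$. They may be taken real, since the symbol is real. The form of $\opA$ is
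\begin{align*}
&d_1u^2+d_2u'^2+(\Delta+d_2)v^2+(\Delta+d_1)v'^2\\
&+2F_{12}(uv+u'v')+2F'_{12}(uu'+vv')\\
&+2F'_{11}uv'+2F'_{22}u'v
\end{align*}
plus the form of ${\cal L}-\epsilon_0$, where $\epsilon_0={\cal L}_{uu}(0,\pi)<10^{-4}$.

With $X_a=\sin^2(k_a/2)$ and $Y_a=1-X_a$, we claim that
\begin{equation}
\begin{split}
d_1&\ge X_1(6.26+0.38Y_1+3.18Y_2)+0.57Y_2,\\
|F_{12}|&\le5.22\sqrt{X_1Y_1X_2Y_2},\qquad |F'_{11}|\le0.72\sqrt{Y_2},\\
|F'_{12}|&\le\alpha\sqrt{X_1X_2},\qquad\alpha=2.27+0.86(Y_1+Y_2).
\end{split}\label{num}
\end{equation}
The same bounds hold with the indices exchanged.

For $d_1$, split the Fourier factor into $(\cos k_1r_1-1)\cos k_2r_2$ and $\cos k_2r_2-(-1)^{r_2}$. In the first part, the vectors $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$ and their mirror images give
\[
X_1[7.900+1.591\cos k_2+Y_1(0.845+0.464\cos k_2)].
\]
The other vectors give at least $-0.045X_1$. In the second part, the rows $r_2=1$ and $2$ sum to $0.1454$ and $0.0002$, which gives at least $0.57Y_2$.

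For $F_{12}$, use $|\sin nk|\le n|\sin k|$ and $\sum_P{\cal C}r_1^2r_2^2<1.304$. For the sums over $Q$, keep $\rho^2\le5$ exactly and bound the rest in the same way:
\begin{align*}
F'_{12}&=\sin\tfrac{k_1}2\sin\tfrac{k_2}2\,[2.230+0.562(Y_1+Y_2)\\
&\hspace{7em}+0.581Y_1Y_2\pm0.036],\\
F'_{11}&=\cos\tfrac{k_2}2\,[(1.076+0.116t)Y_1^{1/2}\\
&\hspace{4em}-(1.778+0.119t)Y_1^{3/2}\pm0.014].
\end{align*}
Here $t=4Y_2-3\in[-3,1]$. The two main terms of the last bracket have a sum between $-0.705$ and $0.46$. This proves (\ref{num}).

Next, the form of ${\cal L}-\epsilon_0$ is at least
\begin{equation}
-0.05[(X_1+Y_2)u^2+(X_2+Y_1)u'^2]-0.01(v^2+v'^2).\label{Lb}
\end{equation}
If $k$ is at sup-distance at least $\frac12$ from $(0,\pi)$ and $(\pi,0)$ modulo $2\pi$, this follows from ${\cal L}\ge0$. By symmetry, it remains to treat a distance $d<\frac12$ from $(0,\pi)$. Drop the terms with $m_1=0$, which are positive and do not contribute to $\epsilon_0$. On the complex polydisc of radius $\frac12$ the other terms have ${\rm Re}\,q^2>40.4$. By (\ref{recip}), the entries of their sum are then below $1.4\times10^{-3}$.

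At the center, reflection symmetry makes the off-diagonal entries of the $u$ row vanish, as well as the gradient of the $uu$ entry. The Schwarz lemma bounds the former by $0.0028d$, and the change of the latter by $0.006d^2$. The complementary $3\times3$ block is positive. The form is therefore at least $-0.009d^2u^2-0.008(v^2+u'^2+v'^2)$. Since $d^2\le4.1(X_1+Y_2)$ and $X_2+Y_1>1.8$, we obtain (\ref{Lb}).

We now use the following inequalities and their counterparts with $P$ and $Q$ exchanged:
\begin{align*}
2|F'_{12}|(|uu'|+|vv'|)&\le\alpha X_1(u^2+v'^2)+\alpha X_2(u'^2+v^2),\\
2|F_{12}uv|&\le X_1(3.4+2.3Y_2)u^2+1.53Y_1v^2,\\
2|F'_{11}uv'|&\le0.5Y_2u^2+1.04v'^2 .
\end{align*}
The second uses $X_2Y_2/(3.4+2.3Y_2)\le(\sqrt{3.4}+\sqrt{5.7})^{-2}$. Since $d_1-\alpha X_1\ge X_1(3.5+2.3Y_2)+0.57Y_2$, the form of $\opA$ is at least
\begin{gather*}
0.02[(X_1+Y_2)u^2+(X_2+Y_1)u'^2]+hv^2+h'v'^2,\\
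h=4.6-0.96Y_1+X_2(3.5+2.3Y_1),
\end{gather*}
where $h'(k_1,k_2)=h(k_2,k_1)$. The average of $1/h$ over $k_2$ is
\[
[(4.6-0.96Y_1)(8.1+1.34Y_1)]^{-1/2}<1/5.85 .
\]
By the Schwarz inequality, $5.85(\psi_x\cdot n_x)^2$ is at most the zone average of $h|v|^2$ for any one $x\in P$, and likewise on $Q$. As $\Delta<5.66$, this proves (\ref{gap}). For $u=u'=0$, the same estimates show that the block $K$ of $\opA$ between hard components obeys
\begin{equation}
K\ge5.6 .\label{K}
\end{equation}

Finally, the symbol of $\opA$ is smooth except at $k=0$. Away from $(0,\pi)$ and $(\pi,0)$, the symbol of $\nabla$ has a smooth left inverse. Near $(0,\pi)$, the $u$ row of $\opA$ vanishes to first order and its $uu$ entry to second order. By Taylor's formula, they factor smoothly through the symbols $1-e^{ik_1}$ and $1+e^{ik_2}$ that occur in $\nabla$. The point $(\pi,0)$ is similar. A partition of unity now gives $\opN$ as $\opA$ convolved with rapidly decaying kernels, plus a rapidly decaying kernel. Hence $\opN$ inherits (\ref{decay}) from $J$.
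\eop

We turn to positive temperatures, still at $p=0$. For admissible $I$ and $0\le\theta\le1$, let $H_\theta=H-\frac12\theta\Delta\sum_I\phi_x^2$. Tile the plane by square blocks of a large even side $w$, independent of $T$, with no site on an edge. One block $B_0$ is to contain $I$ and $I+e_1$. Put
\[
\eta=T\ln^2(1/T),\qquad W=T^{-10}.
\]
A block is \textit{good} if $\sum|(\nabla S)_x|^2<\eta$ on it, and \textit{bad} otherwise. At low $T$, the spins of a good block lie within $\sqrt2|\phi_x|$ of one pattern $S^\omega$, whose $\omega$ is the label of the block. Good blocks with a common side have the same label. A set of blocks is \textit{connected} if it is linked by steps of length at most $W$. A \textit{contour} is a maximal connected set of bad blocks. Following Dobrushin,~\cite{Dobrushin} we erase contours by lattice translations.

\stmt{Lemma 2}
\textit{Let $\gamma$ be a connected set of $n<\infty$ blocks, and suppose $\theta=0$ or $B_0\subset\gamma$. Let $E_\gamma$ be the event that at least half of the blocks of $\gamma$ are bad and all other blocks within distance $W$ of $\gamma$ are good. For large $w$ and small $T$, every Gibbs state of $H_\theta$ gives $E_\gamma$ probability at most $e^{-c\beta\eta n}$.}

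\prf{Proof}
The open $2W/3$-neighborhood ${\cal N}$ of $\gamma$ is a connected subset of the plane, and the label is locally constant on ${\cal N}\setminus\gamma$. By the Mayer--Vietoris sequence, each component $\Omega$ of $\mathbb{R}^2\setminus\gamma$ contains exactly one component of ${\cal N}\setminus\gamma$. So $\Omega$ has a label. Let $\omega_0$ be that of the unbounded component.

For an integer $j\in[w/4,w/2]$, let $\gamma_j$ be the set of sites within sup-distance $j$ of $\gamma$. Define two configurations:
\begin{itemize}
\item $S^{\rm in}$ equals $S$ on $\gamma_j$, and on each $\Omega\setminus\gamma_j$ it equals the pattern labeling $\Omega$.
\item $S^{\rm out}$ is obtained by translating $S$ on each $\Omega\setminus\gamma_j$ by the vector in $\{0,e_1,e_2,e_1+e_2\}$ that turns its label into $\omega_0$. The images are disjoint, and the $|\gamma_j|$ vacant sites receive $S^{\omega_0}$.
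\end{itemize}
Let $f^{\rm in}$ and $f^{\rm out}$ be the restrictions of $f=\nabla S$ to $\gamma_j$ and its complement, and let $\Theta$ be the piecewise translation. Then
\[
\nabla S^{\rm in}=f^{\rm in}+r_1,\qquad\nabla S^{\rm out}=\Theta f^{\rm out}+r_2 .
\]
The terms $r_i$ live at the boundary of $\gamma_j$, and $\|r_i\|^2$ is at most $C\sum|f_x|^2$ over sites within distance $4$ of that boundary. We have
\begin{align*}
2[H_\theta(S)&-H_\theta(S^{\rm out})]=\l f^{\rm in},\opN f^{\rm in}\r-\theta\Delta\sum_I\phi_x^2\\
&+2\l f^{\rm in},\opN f^{\rm out}\r-\l r_2,\opN(2\Theta f^{\rm out}+r_2)\r\\
&+[\l f^{\rm out},\opN f^{\rm out}\r-\l\Theta f^{\rm out},\opN\Theta f^{\rm out}\r],
\end{align*}
where the last bracket is subtracted term by term.

Let $\gamma^+$ consist of $\gamma$ and its adjacent blocks, and let ${\cal E}=\sum_{\gamma^+}|f_x|^2$. Then $\eta n/2\le\sum_\gamma|f_x|^2\le{\cal E}\le17\sum_\gamma|f_x|^2$. We estimate the terms on average over $j$, so that $\|r_i\|^2\le C{\cal E}/w$.

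(i) By (\ref{gap}) applied to $S^{\rm in}-S^{\omega_0}$, the first line is at least $c{\cal E}-Cw^{-1/2}{\cal E}$.

(ii) Two sites $x,y$ are separated by the boundary of $\gamma_j$ for a fraction at most $C|x-y|/w$ of the values of $j$. By (\ref{decay}), the part of $f^{\rm out}$ in $\gamma^+$ contributes at most $C{\cal E}(\ln w)/w$ to the first term of the second line. Together with $\l r_2,\opN r_2\r$, it contributes at most $Cw^{-1/2}{\cal E}$ to the second term.

(iii) The rest of $f^{\rm out}$ is at distance at least $w/2$ from $\gamma_j$. Between such parts of blocks $d$ blocks apart, $\opN$ has norm at most $C/(wd^3)$. Good blocks therefore contribute at most $C\sqrt{\eta n{\cal E}}/w$ to the second line. Bad blocks are farther than $W$ from $\gamma$ and contribute at most $Cw^2n/W$.

(iv) Only pairs in different components $\Omega$ contribute to the last bracket, with kernel $O(|x-y|^{-4})$. The segment joining such a pair crosses $\gamma$, so there are at most $Cnd$ pairs of blocks with a given displacement of length $d$. Pairs of good blocks give at most $C\eta nw^{-2}\sum_dd^{-2}$. Pairs involving a bad block have $|x-y|>W$ and give at most $Cw^2n/W$.

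Hence, for large $w$ and then small $T$, some $j$ satisfies $H_\theta(S)-H_\theta(S^{\rm out})\ge c\eta n$. Turning the spins on the vacant sites by angles up to $\eta^2$ costs at most $Cw^2\eta^2n$. For fixed $j$ and labels, the other spins are only permuted. The Gibbs property thus bounds the probability by
\[
w\,4^{Cn}(\pi/\eta^2)^{Cw^2n}e^{-c\beta\eta n}.
\]
Since $\beta\eta=\ln^2(1/T)$, the last factor dominates.
\eop

At most $(CW^2)^n$ connected sets of $n$ blocks contain a given block, and this number is also negligible against $e^{c\beta\eta n}$. We draw two consequences.

\stmt{Lemma 3}
\textit{Let $T$ be small. (a) In a $2\ZZ^2$-invariant Gibbs state of $H_0$, all contours are almost surely finite. (b) In a Gibbs state of $H_\theta$ with almost surely finite contours, all blocks within distance $W$ of $B_0$ are good with probability $1-O(T^\infty)$, uniformly in the state and in $\theta$.}

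\prf{Proof}
For (b), apply Lemma~2 to the union of $B_0$ and the contours within distance $W$ of it.

For (a), take a box of side $n$, and let its frame be the two layers of blocks along its boundary. Consider the event that at least $n^{3/2}$ bad blocks inside the frame are connected to it through bad blocks inside it. If infinite contours have positive probability, invariance keeps the probability of this event away from zero as $n\to\infty$.

The event depends only on spins in the box. Given these spins, those in the surrounding annulus of width $3W$ lie within angle $\eta^2$ of $S^{++}$ with probability at least $e^{-C(T)n}$. If both happen, $E_\gamma$ occurs for the frame together with the bad blocks connected to it. By Lemma~2 the event has probability at most $e^{C(T)n-cn^{3/2}}$, a contradiction.
\eop

\prf{Proof of Theorem 1(a)}
The ground states follow from (\ref{gap}). Take a $2\ZZ^2$-invariant Gibbs state. By Lemmas~2 and 3, a given site lies in or is enclosed by a contour with probability $O(T^\infty)$.

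Two sites for which this fails have the same label. Indeed, along a path of blocks between them, the label changes caused by any one contour cancel, because both ends lie in its unbounded component.

Hence, for each large box $\Lambda$, some $\omega$ satisfies $\sum_\Lambda S_x\cdot S^\omega_x\ge(1-o(1))|\Lambda|$ with probability at least $1/8$, where $o(1)$ refers to $T\to0$. Boundary energies are $o(|\Lambda|)$, and the four patterns are equivalent. Therefore $\Psi(b)-\Psi(0)\ge\beta b(1-o(1))$ for all $b>0$.
\eop

We next show that the free energy of a defect depends on the relative sign $\sigma\tau$. Besides $K$, let $V$ be the block of $\opA$ between easy components, and $U$ the block with easy rows and hard columns. Near $S^\omega$ we have $\ell_x=s_x\sqrt{1-\phi_x^2}$, so that up to a constant
\[
H=\tfrac12\l\phi,K\phi\r-\tfrac12\l s\phi^2,U\phi\r+\tfrac18\l s\phi^2,Vs\phi^2\r+O(\phi^5).
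\]
The harmonic term does not depend on $\omega$, so we must go to the next order.

Call a $\ZZ^2$-periodic kernel a \textit{line} if it is summable with the weight $(1+|r|)^{3/4}$. The kernels $K,U,V$ are lines. By the weighted Wiener lemma,~\cite{GRS} the inverse of a line with everywhere invertible symbol is a line. Thus $G=K^{-1}$ is a line. With defects, the propagator is
\begin{equation}
G_\theta=(K-\theta\Delta1_I)^{-1}=G+\sum_{i,j\in I}g_i\kappa_{ij}g_j^{\rm T},\label{ins}
\end{equation}
where $g_i=G(\cdot,i)$ and $\kappa=\theta\Delta(1-\theta\Delta G|_I)^{-1}$. By (\ref{gap}), $\kappa$ is bounded uniformly in $\theta$ and admissible $I$. We call each term of the sum an \textit{insertion}.

By Wick's theorem, the coefficient of $T$ in the formal expansion of $\ln Z$ with propagator $G$ is $\Xi(G)$, where
\begin{align}
8\Xi={}&-\l a,Va\r+\l\nu,G\nu\r\nonumber\\
&+4\sum G_{xx}-2\sum s_xs_yV_{xy}G_{xy}^2\nonumber\\
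&+\sum s_xs_{x'}U_{xy}U_{x'y'}\nonumber\\
&\quad\times(2G_{xx'}^2G_{yy'}+4G_{xx'}G_{xy'}G_{yx'}).\label{two}
\end{align}
Here $a_x=s_xG_{xx}$, $a'_x=s_x(UG)_{xx}$, and $\nu=U^{\rm T}a+2a'$. The term $4\sum G_{xx}$ comes from the measure $d\phi/\sqrt{1-\phi^2}$.

Expand $\Xi(G_1)-\Xi(G)$ by (\ref{ins}). Each term is a connected graph of lines anchored in $I$, so it converges absolutely. The difference is even under $\omega\to-\omega$, and we write it as $\Xi_I^{\rm e}+\sigma\tau\,\Xi_I^{\rm o}$.

\stmt{Lemma 4}
\textit{There is an admissible $I$ with $\Xi_I^{\rm o}\ne0$.}

\prf{Proof}
Otherwise ${\cal J}(R)=\Xi^{\rm o}_{\{0,R\}}-\Xi^{\rm o}_{\{0\}}-\Xi^{\rm o}_{\{R\}}$ vanishes for all $R\in Q$. We show that the Fourier transform of $(-1)^{R_1-1/2}{\cal J}(R)$ is not differentiable at $k=0$.

For $I=\{0,R\}$ we have $\kappa_{0R}=O(G_{0R})$, and $\kappa_{00}$ and $\kappa_{RR}$ equal $\kappa_0+O(G_{0R}^2)$. Here $\kappa_0>0$ is the single-defect value. Each term of ${\cal J}$ is thus bounded by a graph of lines containing both $0$ and $R$.

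Suppose that two edge-disjoint paths join $0$ to $R$ in such a graph. Each path absorbs a factor $|R|^{3/4}$ into the weights of its lines. Summing along a spanning tree shows that the term is summable with weight $|R|^{3/2}$, so its transform is $C^1$. We discard such terms. They include all terms containing $G_{0R}^2$. They also include everything outside the first line of (\ref{two}), since those graphs have no bridges.

For the first line we use a symmetry. The map $x_1\to-x_1$, $(S_1,S_2)\to(S_1,-S_2)$ preserves $H$ and each $S^\omega$, and reverses $\phi_0$. There is such a map centered at every site, with the axes exchanged on $Q$. Hence $a'=0$ in the absence of defects. Also $Va=U^{\rm T}a=0$ there, because $\opA S^\omega=0$. So both outer factors in $\l a,Va\r$ and $\l\nu,G\nu\r$ must carry an insertion. An insertion with $\kappa_{0R}$ in an outer factor closes a loop through $0$ and $R$, and is discarded.

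Let $a_i,a_i',\nu_i$ be the values produced by the insertion $\kappa_0g_ig_i^{\rm T}$. The symmetry gives $\l\nu_i,g_i\r=0$. A nonzero term with an insertion in the middle $G$ of $\l\nu,G\nu\r$ therefore has two factors that each join $0$ to $R$, and is discarded too. We are left with the coefficient of $\sigma\tau$ in
\[
\tfrac14\big[-\l a_0,Va_R\r+\l\nu_0,G\nu_R\r\big].
\]

The sources $a_i,a'_i$ are products of two lines, so their transforms are $C^1$. Their parts on $P$ are proportional to $\sigma$, and their parts on $Q$ to $\tau$. Pair first the $Q$ parts at $0$ with the $P$ parts at $R$. After multiplication by $(-1)^{R_1-1/2}$, this is a convolution times $(-1)^{R_1+R_2}$. Near $k=0$ it involves the symbols only near $(\pi,\pi)$, where they are smooth.

Now pair the $P$ parts at $0$ with the $Q$ parts at $R$, which gives a plain convolution. By the symmetry, these parts of $a_0'$ and $a_R'$ sum to zero. Their transforms vanish at $k=0$, so the terms containing them are differentiable there. What remains is $-\frac14\Sigma_{PQ}(k)$ times two $C^1$ factors, where $\Sigma=V-UGU^{\rm T}$. At $k=0$ both factors equal, up to sign,
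\begin{equation}
\kappa_0\sum_{x\in P}(-1)^{x_2}g_0(x)^2 .\label{mom}
\end{equation}

This number is positive. Let $K_*$ be $K$ with the site $0$ removed, and let $K_{*0}$ be the corresponding column. Away from $0$ we have $g_0=-G_{00}K_*^{-1}K_{*0}$. Also
\[
\|K_{*0}\|^2\le4\sum_{P\setminus0}\rho^{-6}+\tfrac94\sum_Q\rho^{-6}<4\cdot4.7+\tfrac94\cdot4.5<5.6^2 .
\]
By (\ref{K}), the term $x=0$ in (\ref{mom}) exceeds all the others together.

By (\ref{recip}), the symbol of $J$ within and between the sublattices is its value at $0$ plus $2\pi k_ak_b/|k|+O(k^2)$. At $k=0$, $K$ is a number $K_0\ge5.6$. The block $U$ then couples only parallel components on different sublattices, with strength $U_0=\sum_QJ_{11}$, and $|U_0|<1$ by (\ref{num}) and (\ref{recip}). Varying the Schur complement $\Sigma$ gives
\[
\Sigma_{PQ}(k)=\Sigma_{PQ}(0)+2\pi\Big(1-\frac{U_0}{K_0}\Big)^2\frac{k_1k_2}{|k|}+O(k^2),
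\]
which is not differentiable at $0$.
\eop

We fix this $I$, and choose $w$ afterwards. To measure the label near the origin, let $\chi_\omega=\prod_{|x|\le W/2}\zeta(S_x\cdot S_x^\omega)$. The smooth function $\zeta$ rises from $0$ to $1$ on $[0.8,0.9]$. Put $\chi=\sum_\omega\sigma\tau\chi_\omega$.

\stmt{Lemma 5}
\textit{Uniformly over Gibbs states $\mu$ of $H_0$ with almost surely finite contours, as $T\to0$,}
\begin{equation}
\ln\mu(u_I)-\ln\mu(u_{I+e_1})=2T\,\Xi_I^{\rm o}\,\mu(\chi)+o(T).\label{exp}
\end{equation}

\prf{Proof}
The measure $\mu_\theta\propto u_I^\theta\mu$ is a Gibbs state of $H_\theta$ with finite contours, and
\[
\partial_\theta\ln\mu(u_I^\theta)=\tfrac12\beta\Delta\sum_{z\in I}\mu_\theta(\phi_z^2).
\]
By Lemma~3(b), outside an event of probability $O(T^\infty)$, one $\chi_\omega$ equals $1$ and the others vanish. There all their derivatives vanish, and $|\phi_x|\le\sqrt\eta$ for $|x|\le W/2$.

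We integrate by parts, as in ref.~\citen{BFLLS}. Let $H'$ be the anharmonic part of $H$ plus $\frac T2\sum\ln(1-\phi_x^2)$, and let $F$ be a monomial in the $\phi_x$. Then
\[
\mu_\theta(\chi_\omega\phi_zF)=\sum_xG_\theta(z,x)\,\mu_\theta\big(\chi_\omega[T\partial_xF-F\partial_xH']\big)
\]
up to $O(T^7)$. The sums are cut off at distances that are fixed fractions of $W$. Since all kernels are lines, the tails are $O(W^{-3/4})$ and are included in the error.

Count $\phi$ as order $\frac12$ and $T$ as order $1$. The first term on the right keeps the order and lowers the degree, while the second raises the order. Starting from $\phi_z^2$, finitely many steps leave constants and terms of order at least $\frac52$. The latter are $O(\eta^{5/2})=o(T^2)$. The constants are those of Gaussian perturbation theory, which obeys the same recursion. Since $\partial_\theta G_\theta=\Delta G_\theta1_IG_\theta$, we obtain
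\begin{align*}
&\tfrac12\beta\Delta\sum_{z\in I}\mu_\theta(\chi_\omega\phi_z^2)=\mu_\theta(\chi_\omega)\\
&\quad\times\partial_\theta\big[-\tfrac12\ln\det(1-\theta\Delta G|_I)+T\Xi(G_\theta)\big]+o(T).
\end{align*}
The leading term in the bracket does not depend on $\omega$. Hence $\partial_\theta\mu_\theta(\chi_\omega)=O(T)$, because this derivative is the covariance of $\chi_\omega$ with $\frac12\beta\Delta\sum_I\phi_z^2$. Summing over $\omega$ and integrating over $\theta$ gives
\begin{align*}
\ln\mu(u_I)={}&-\tfrac12\ln\det(1-\Delta G|_I)\\
&+T\Xi_I^{\rm e}+T\Xi_I^{\rm o}\mu(\chi)+o(T).
\end{align*}
Translation by $e_1$ reverses $\tau$, so for $I+e_1$ only the sign of the $\Xi_I^{\rm o}$ term changes.
\eop

We now introduce the B-site randomness. The martingale step below is that of Aizenman and Wehr.~\cite{AW} Their boundary estimate is replaced by a cyclic shift of both spins and disorder.

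\prf{Proof of Theorem 2}
Take any sequence $(L,b)\to(\infty,0)$. Changing one $\xi_x$ changes $\ln Z$ by at most $\beta\Delta$. Along a subsequence, the limits
\[
\Gamma_\Lambda(\xi)=\lim\big(\EE[\ln Z\,|\,\xi_\Lambda]-\EE\ln Z\big)
\]
therefore exist for all finite $\Lambda$. Put $\xi^+_x=\xi_{x-e_1}$ and $D_\Lambda(\xi)=\Gamma_\Lambda(\xi)-\Gamma_{\Lambda+e_1}(\xi^+)$. The family $D_\Lambda$ is centered, is covariant under $2\ZZ^2$, and has bounded single-site increments. It satisfies $\EE[D_{\Lambda'}|\xi_\Lambda]=D_\Lambda$ for $\Lambda\subset\Lambda'$.

Let $\Lambda$ be a box of even side $n$. Let $\pi$ shift the sites of $\Lambda$ cyclically by $e_1$ and fix all other sites. Apply $\pi$ to both $S$ and $\xi$. The anisotropy energy is unchanged, and the field term changes by at most $2b|\Lambda|$. The $2n$ sites that wrap around change the dipolar energy by $O(n)$. Among the other pairs, only those with one site in $\Lambda$ are affected. At most $Cn|r|$ of these have displacement $r$, so they contribute at most
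\[
Cn\sum_r|r|\,|J(r+e_1)-J(r)|\le Cn\sum_{r\ne0}|r|^{-3}\le Cn .
\]
The bound also holds for the periodized $J$, by summing over images. Thus $|\Gamma_\Lambda(\pi\xi)-\Gamma_\Lambda(\xi)|\le C\beta n$. The configurations $\pi\xi$ and $\xi^+$ agree on $\Lambda\cap(\Lambda+e_1)$, which omits only $O(n)$ sites of either box. Hence
\begin{equation}
|D_\Lambda|\le C\beta n .\label{surf}
\end{equation}

Order the $2\times2$ cells $i$ lexicographically. As $\Lambda$ grows, $D_{\Lambda\cap\{\le i\}}-D_{\Lambda\cap\{<i\}}$ is a bounded martingale. It converges to some $y_i$ and equals $\EE[y_i|\xi_\Lambda]$. The $y_i$ are bounded, stationary martingale differences. By orthogonality, $D_\Lambda-\sum_{i\subset\Lambda}y_i$ has variance $o(n^2)$.

By the ergodic theorem, the averaged conditional variances of the $y_i$ converge to $\EE y_0^2$. The martingale central limit theorem~\cite{HH} then shows that $2D_\Lambda/n$ tends in law to a centered Gaussian with this variance. By (\ref{surf}) the variance is zero. So all $y_i$ vanish, and so do all $D_\Lambda$.

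The limit of $\Phi(I)$ is $\Gamma_I(0)-\Gamma_I(1)$, where the arguments are the constant configurations. Therefore $D_I=0$ gives the claim along the subsequence, and hence along every sequence.
\eop

\prf{Proof of Theorem 1(b)}
Fix a small $T$, and choose $p_k\downarrow0$ along which $M(p_k,T)$ tends to its upper limit $M_+$. By the convexity of $\Psi$ and Theorem~2, we can choose $b_k\downarrow0$ and $L_k\to\infty$ such that $\EE\l m\r\to M_+$ and $\Phi(I)-\Phi(I+e_1)\to0$. The conditioning in $\Phi$ changes it by only $O(\beta p_k)$.

Extend the torus measures periodically. By compactness, a subsequence converges in law to a random measure $\mu$. Since $J$ is summable and $p_k,b_k\to0$, $\mu$ is almost surely a Gibbs state of $H_0$. Its mean is $2\ZZ^2$-invariant. By Lemma~3(a), almost every $\mu$ therefore has finite contours.

The map $\mu\mapsto\ln\mu(u_I)$ is bounded and continuous, so
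\[
\EE\ln\mu(u_I)=\EE\ln\mu(u_{I+e_1}).
\]
Lemmas~4 and 5 now give
\begin{equation}
\EE\mu(\chi)=o(1)\qquad(T\to0).\label{twin}
\end{equation}
Also, $M_+$ is the mean of $S_x\cdot S^{++}_x$ over one cell. In a good block this average is $(\sigma+\tau)/2+O(\eta)$. Since $\sigma+\tau\le1+\sigma\tau$, Lemma~3(b) and (\ref{twin}) give $M_+\le\frac12+o(1)$.
\eop

In summary, we have proved that the minimum model of PIN has nearly saturated four-fold AFE order at $p=0$ and low temperatures, and that this order drops discontinuously when randomness is introduced. Equation~(\ref{twin}) identifies what is lost. As $p\downarrow0$, the two classes of patterns, $\sigma\tau=\pm1$, occupy nearly equal parts of the crystal, even though an infinitesimal field favors one of them. The AFE region found in simulations is therefore not, at small $p$, a continuation of the ordered phase in the thermodynamic limit.

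We close with the questions that remain open. Our bound allows one sublattice to stay ordered while the other breaks into domains, so we have not shown that $M=0$. Excluding that state would require comparing states related by a rotation, for which we have no analog of (\ref{surf}). The proof gives no explicit $p_0$ and no domain size. We expect the domains to be much larger than the simulated systems at small $p$, because the random field arises from pairs of defects. Ferroelectric order at $p=1/2$ is also undecided. Finally, the argument is specific to two dimensions. It restricts the planar model, and does not conflict with the AFE phase observed in bulk PIN.

\end{document}
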